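# Maximal cliques in Paley graphs of square order from one polynomial coefficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goryainov, Kabanov, Shalaginov and Valyuzhenich used the norm-one subgroup of $\mathbb F_{q^2}$ to construct maximal cliques and cocliques, and eigenfunctions of minimum support, in the Paley graph $P(q^2)$. We give short, self-contained proofs of both of their theorems. Maximality follows from reading off the linear coefficient of one polynomial, and the eigenvalue equation follows from one change of variable. A second coefficient of the same polynomial proves, in its full range, a conjecture of Goryainov, Shalaginov and Yip on generalised Paley graphs.

## 1. Introduction

Let $q$ be a power of an odd prime $p$, and let $F=\mathbb F_{q^2}$. The Paley graph $P(q^2)$ has vertex set $F$, with $x\sim y$ when $x-y$ is a nonzero square. Let $\beta$ generate $F^*$, and put
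$$\omega=\beta^{q-1},\qquad Q=\langle\omega\rangle=\{u:u^{q+1}=1\},\qquad Q_0=\langle\omega^2\rangle,\qquad Q_1=\omega Q_0 .$$
Let $f:F\to\mathbb R$ be $1$ on $Q_0$, $-1$ on $Q_1$, and $0$ elsewhere. The main theorem of [6] and its companion are as follows.

**Theorem 1.** *If $q\equiv1\pmod 4$, then $Q_0$ and $Q_1$ are maximal cocliques of size $(q+1)/2$ in $P(q^2)$. If $q\equiv3\pmod4$, then $Q_0\cup\{0\}$ and $Q_1\cup\{0\}$ are maximal cliques of size $(q+3)/2$.*

**Theorem 2.** *The function $f$, whose support has size $q+1$, is an eigenfunction of $P(q^2)$. Its eigenvalue is $(-1-q)/2$ if $q\equiv1\pmod4$, and $(-1+q)/2$ if $q\equiv3\pmod4$.*

### Previous proofs

I know of two routes to Theorem 1. Both first determine the adjacencies inside $Q_0$ by a computation in coordinates, and then need a separate geometric argument for maximality.

* The original proof [6] treats $Q$ as an oval in the affine plane. It uses tangents and secants when $q\equiv1\pmod 4$, and an orbit argument with Delsarte's clique bound when $q\equiv3\pmod 4$.
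* Brouwer, Goryainov, Shalaginov and Yip [3, §1] use the linear fractional map of Goryainov, Masley and Shalaginov [7] to reduce the problem to the maximality of the cliques of Baker, Ebert, Hemmeter and Woldar [1]. The reduction is short, but that maximality must still be proved. In [3, §2] this is done with homotheties of Desarguesian nets and a count of orbit lengths; see also [9, §5].

Theorem 2 is proved in [6] by a case analysis based on Qvist's theorem on tangents to ovals. It can also be deduced from the graph induced on $Q$ and general results on graphs with Delsarte cliques [8, 10]. The recent paper [4] builds on Theorem 2 and quotes it from [6].

### What is new

Section 2 derives both theorems from a single instance of Euler's criterion. The main new observation is that a vertex extending $Q_0$ forces an explicit polynomial to be a constant multiple of $X^{(q+1)/2}-1$. The linear coefficient of that polynomial then identifies the vertex.

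The proof treats both residue classes of $q$ together. It uses no coordinates, plane geometry, orbit counting, strong regularity or clique bound, and no result from the papers above.

Section 3, which is not needed for Theorems 1 and 2, shows that the method also gives a new result. It decides exactly when the analogous cliques in generalised Paley graphs are maximal.

Some ingredients are borrowed. Polynomial methods for cliques in $P(q^2)$ go back to Blokhuis [2]. Testing adjacency through $x\mapsto x^{q-1}$ appears in [9, §3], as does the case $z=1$ of identity (1) below, in an equivalent form. The map $\varphi$ in the proof of Theorem 2 is a finite-field Blaschke factor, familiar from work on permutation polynomials [5].

## 2. Proofs of Theorems 1 and 2

Put
$$n=\frac{q+1}{2}\ge2,\qquad \varepsilon=(-1)^n,\qquad \bar z=z^q=z^{2n-1}.$$
Thus $\varepsilon=-1$ if $q\equiv1\pmod4$, and $\varepsilon=1$ if $q\equiv3\pmod 4$. The set $Q_0$ consists of the $n$ roots of $X^n-1$. For $u\in Q$ we have $\bar u=u^{-1}$ and $f(u)=u^n$. (Since $p$ is odd, we may identify the signs $\pm1$ in $F$ with those in $\mathbb R$.)

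Let $\chi$ be the quadratic character of $F$, with $\chi(0)=0$. Euler's criterion $\chi(x)=x^{(q-1)n}$ gives $\bar x^{\,n}=\chi(x)x^n$ for all $x\in F$. Take $x=z-u$ and multiply by $(-u)^n=\varepsilon f(u)$:
$$(1-\bar zu)^n=\varepsilon f(u)\,\chi(z-u)\,(z-u)^n\qquad(z\in F,\ u\in Q).\tag{1}$$

**Proof of Theorem 1.** By (1), a vertex $z$ satisfies
$$\chi(z-u)=\varepsilon\quad\text{for all }u\in Q_0\setminus\{z\}\tag{2}$$
if and only if the polynomial
$$P_z(X)=(1-\bar zX)^n-(z-X)^n$$
vanishes on $Q_0$.

If $z\in Q_0$, then $1-\bar zX=(z-X)/z$, so $P_z=0$ and (2) holds. Hence $Q_0$ is a coclique if $\varepsilon=-1$ and a clique if $\varepsilon=1$.

Conversely, suppose $P_z$ vanishes on $Q_0$. Having degree at most $n$, it is a constant multiple of $X^n-1$. Its coefficient of $X$ is therefore zero:
$$0=n(z^{n-1}-\bar z)=n\,z^{n-1}(1-z^n).$$
Since $p\nmid n$, either $z=0$ or $z\in Q_0$. So $0$ is the only vertex that could extend $Q_0$.

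As $\omega$ is a square, $0$ is adjacent to every vertex of $Q_0$. Thus $Q_0$ is a maximal coclique if $\varepsilon=-1$, and $Q_0\cup\{0\}$ is a maximal clique if $\varepsilon=1$. The automorphism $x\mapsto\omega x$ gives the statements for $Q_1$. ∎

**Proof of Theorem 2.** Fix $z\in F$. For $u\in Q\setminus\{z\}$ put
$$\varphi(u)=\frac{1-\bar zu}{z-u}=-u\,(z-u)^{q-1}\in Q .$$
Then (1) says that $\chi(z-u)f(u)=\varepsilon f(\varphi(u))$.

If $z\notin Q$, the linear fractional map $\varphi$ has determinant $1-z\bar z\neq0$. It is injective, so it permutes $Q$, and the values $f(\varphi(u))$ sum to $0$. If $z\in Q$, then $\varphi(u)=1/z$ for each of the $q$ points $u\in Q\setminus\{z\}$, and $f(1/z)=f(z)$. In both cases,
$$\sum_{u\ne z}\chi(z-u)f(u)=\varepsilon q f(z).$$
Since also $\sum_{u\neq z}f(u)=-f(z)$, we obtain
$$\sum_{u\sim z}f(u)=\sum_{u\ne z}\frac{1+\chi(z-u)}2\,f(u)=\frac{-1+\varepsilon q}{2}\,f(z).\qquad ∎$$

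**Remark.** The fact that $q+1$ is the minimum support size is taken in [6] from the weight-distribution bound [10]. It also has a standard direct proof. An eigenfunction $g$ with eigenvalue $(-1\pm q)/2$ is orthogonal to the constants, so $\sum_{y\ne z}\chi(z-y)g(y)=\pm q\,g(z)$. If $z$ maximises $|g|$, the sum must have at least $q$ nonzero terms, so $g$ has at least $q+1$ nonzero values. Multiplication by $\beta$ exchanges the graph with its complement, so $f(x)$ and $f(\beta x)$ attain this bound for the two eigenvalues.

## 3. A second coefficient: generalised Paley graphs

Now let $q+1=mn$ with arbitrary integers $m,n\ge2$. In the generalised Paley graph $\mathrm{GP}(q^2,m)$, two elements of $F$ are adjacent when their difference lies in
$$S=(F^*)^m=\{x\in F^*:\bar x^{\,n}=x^n\}.$$
Note that $\mathbb F_q^*\subseteq S$. Fix $w\in F\setminus\mathbb F_q$, and let $A$ be the set of neighbours of $w$ in $\mathbb F_q$. By conjugation, $\bar w$ is also adjacent to all of $A$. The element $\delta=w-\bar w$ satisfies $\bar\delta=-\delta$, so $w\sim\bar w$ exactly when $n$ is even. Hence
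$$C_w=\begin{cases}A\cup\{w\}&\text{if $n$ is odd},\\ A\cup\{w,\bar w\}&\text{if $n$ is even}\end{cases}$$
is a clique. For $m=2$ it is the clique of [1].

Goryainov, Shalaginov and Yip conjectured that $C_w$ is maximal whenever $3\le m\le(q+1)/3$ and $p\nmid m-1$ ([9, Conjecture 4.7], as restated in [11, §1]). They proved this when $\gcd(q-1,n-2)\le2$. Martin and Yip [11] proved maximality for $m\ge3$ and $q>10m^4/(m-1)^2$, using Weil's bound. To my knowledge, the conjecture has not previously been proved in its full range.

**Theorem 3.** *Let $q>3$. The clique $C_w$ is maximal if and only if $n-1\notin\{1,p,p^2,\dots\}$.*

This implies the conjecture. Indeed, $mn\equiv1\pmod p$, so its hypotheses give $n-1\ge2$ and $p\nmid n-1$.

**Proof.** Let $U\subseteq Q$ be the group of $n$-th roots of unity. As in [7, 9], we pass from the line to the circle using the injective map
$$T(x)=\frac{x-\bar w}{x-w}=1+\frac{\delta}{x-w}\qquad(x\ne w).$$
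For $x\in\mathbb F_q$ we have $T(x)=(x-w)^{q-1}$. So $T$ maps $\mathbb F_q$ onto $Q\setminus\{1\}$, and $A$ onto $U\setminus\{1\}$. In particular, $|A|=n-1$.

*Sufficiency.* By hypothesis, $n-1=rs$ with $r\in\{1,p,p^2,\dots\}$, $p\nmid s$ and $s\ge2$. Suppose $y\notin C_w$ is adjacent to all of $C_w$. Then $y\ne\bar w$, since $\bar w$ belongs to $C_w$ whenever it is adjacent to $w$. Thus $z=T(y)\ne0$. The formulas
$$z-1=\frac{\delta}{y-w},\qquad z-T(x)=\frac{\delta\,(x-y)}{(y-w)(x-w)}\quad(x\in A)$$
show that $z-u\in\delta S$ for every $u\in U$. Therefore $z\notin U$, and
$$(\bar z-u^{-1})^n=(-1)^n(z-u)^n\qquad(u\in U).$$
Multiplying by $(-u)^n=(-1)^n$, we see that $P_z(X)=(1-\bar zX)^n-(z-X)^n$ vanishes on $U$. It is again a constant multiple of $X^n-1$. Its coefficient of $X^k$ is $(-1)^k\binom nk(\bar z^k-z^{n-k})$, so
$$(z\bar z)^k=z^n\qquad\text{whenever }0<k<n\text{ and }p\nmid\tbinom nk.\tag{3}$$

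This applies to $k=1$. It also applies to $k=r+1<n$, because $(1+X)^{n-1}=(1+X^r)^s$ in characteristic $p$, and hence
$$(r+1)\binom n{r+1}=n\binom{n-1}r\equiv ns\not\equiv0\pmod p .$$
These two instances of (3) give $(z\bar z)^r=1$. As $r$ is a power of $p$, it follows that $z\bar z=1$. Then $z^n=1$ by (3), contradicting $z\notin U$.

*Necessity.* Suppose $n=r+1$ with $r\in\{1,p,p^2,\dots\}$. Then $n$ is even and $|C_w|=r+2$. Write $w=a+b$, where $b=\delta/2$ and $a\in\mathbb F_q$. Since
$$(v+b)^{r+1}-(v-b)^{r+1}=2(bv^r+b^rv),$$
we have $A=a+V$, where $V=\{v\in\mathbb F_q:bv^r+b^rv=0\}$. This set has $r$ elements and is a vector space over the field $K=\{c\in\mathbb F_q:c^r=c\}$.

Every nonzero element of the additive group $V+Kb$ lies in $\mathbb F_q^*$ or in $K^*(b+V)=K^*(w-A)$, and hence in $S$. So $a+V+Kb$ is a clique of size $r|K|$ containing $C_w$. If $r>1$, then $r|K|\ge3r>r+2$. If $r=1$, then $r|K|=q>3=r+2$. In either case $C_w$ is not maximal. ∎
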